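\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\numberwithin{equation}{section}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Gb}{\overline{G}}

\title[The critical mass for non-solvable kernels]
{A nonlocal comparison principle and the anomalous critical mass for
coagulation--fragmentation with non-solvable kernels}
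\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the coagulation--fragmentation equation with the balanced kernels
$a(s,\hat s)=\frac12(s^\alpha\hat s+s\hat s^\alpha)$ and
$b(s,\hat s)=(s+\hat s)^{\alpha-1}$, $0<\alpha\le1$. For $\alpha=1$ the
Bernstein transform leads to a local Hamilton--Jacobi equation, and the critical
mass is $1$ by the work of Tran and Van and of Van. For $\alpha<1$ the
transformed equation is nonlocal. We show that it still has a comparison
principle, and deduce that there is a sharp critical mass $m_*(\alpha)$: an
arbitrary datum of finite mass $m$ has a global mass-conserving solution if and
only if $m\le m_*(\alpha)$. The threshold is the mass of a stationary solution,
which is unique up to dilation. Although the zeroth-moment balance of Vigil and
Ziff points to the value $1$ for every $\alpha$, we prove that $m_*(\alpha)<1$
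whenever $\alpha<1$. For every $m<m_*(\alpha)$ there is a unique self-similar
solution with finite second moment, and it attracts all mass-conserving
solutions with that mass and finite second moment. The discrete equation has the
same critical mass.
\end{abstract}

\maketitle

\section{Introduction}

Let $c(s,t)\ge0$ be the concentration at time $t$ of clusters of size $s>0$.
Suppose that pairs of clusters merge at rate $a$ and that single clusters split
in two at rate $b$. In the mean-field description $c$ solves the
coagulation--fragmentation equation
\begin{equation}\label{eq:CF}
\partial_tc=Q_c(c)+Q_f(c),
\end{equation}
where
\begin{align*}
Q_c(c)(s)&=\frac12\int_0^sa(\hat s,s-\hat s)c(\hat s)c(s-\hat s)\dd\hat s
-c(s)\int_0^\infty a(s,\hat s)c(\hat s)\dd\hat s,\\
Q_f(c)(s)&=\int_0^\infty b(s,\hat s)c(s+\hat s)\dd\hat s
-\frac12c(s)\int_0^sb(\hat s,s-\hat s)\dd\hat s .
\end{align*}
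The general theory is presented in \cite{BLL}.

Each reaction preserves mass, but a solution may send mass to infinite size in
finite time. This is called \emph{gelation}. When $a$ has homogeneity
$\lambda\in(1,2]$ and $b$ has homogeneity $\lambda-2$, the two mechanisms scale
in the same way and the total mass becomes a dimensionless parameter. Escobedo,
Lauren\c{c}ot, Mischler and Perthame \cite{EMP,ELMP} conjectured that in this
borderline case small masses are conserved and large masses gel. The sharp form
of the question asks for more. Is there a single number that separates the two
behaviours for all data? If so, what determines it, and what do solutions do
below it?

The threshold has been found for the solvable pair $a=s\hat s$, $b=1$. Tran and
Van \cite{TV} applied the Bernstein transform of Menon and Pego \cite{MP} to
reduce that case to a first-order Hamilton--Jacobi equation. Van \cite{Van}
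completed the proof that the critical mass is $1$, the value obtained formally
by Vigil and Ziff \cite{VZ}. These arguments use the fact that the transformed
equation is local.

In this paper we answer all three questions for a family that contains this pair
and covers every homogeneity $\lambda\in(1,2]$. For $\lambda<2$ the kernels are
not solvable, and the critical mass is not the one that the formal argument
suggests.

\subsection{The critical kernels and their Bernstein transform}
We fix $0<\alpha\le1$ and take
\begin{equation}\label{eq:kernels}
a(s,\hat s)=\tfrac12\bigl(s^\alpha\hat s+s\hat s^\alpha\bigr),\qquad
b(s,\hat s)=(s+\hat s)^{\alpha-1},
\end{equation}
so that $\lambda=1+\alpha$. Moments are denoted by
$m_k(t)=\int_0^\infty s^kc_t(\mathrm ds)$, and $m_1$ is the mass.

\begin{definition}\label{def:sol}
Let $I$ be an interval and let $(c_t)_{t\in I}$ be nonnegative measures on
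$(0,\infty)$ with finite mass. They form a \emph{weak solution} of \eqref{eq:CF}
if, for each bounded Lipschitz function $\phi$ on $[0,\infty)$ with $\phi(0)=0$,
the map $t\mapsto\int\phi\dd c_t$ is locally absolutely continuous on $I$ and
\begin{multline*}
\frac{\mathrm d}{\mathrm dt}\int\phi\dd c_t
=\frac12\iint\bigl(\phi(s+\hat s)-\phi(s)-\phi(\hat s)\bigr)a(s,\hat s)\,
c_t(\mathrm ds)\,c_t(\mathrm d\hat s)\\
-\frac12\int\!\!\int_0^s\bigl(\phi(s)-\phi(\hat s)-\phi(s-\hat s)\bigr)
b(\hat s,s-\hat s)\dd\hat s\,c_t(\mathrm ds).
\end{multline*}
The solution is \emph{global} if $I=[0,\infty)$ and \emph{mass-conserving} if
$m_1$ is constant. It is \emph{regular} if it is mass-conserving and $m_2$ is
locally bounded on $I$.
\end{definition}

We write $\mu_t(\mathrm ds)=s\,c_t(\mathrm ds)$ for the distribution of mass, and
we also call $(\mu_t)$ a solution. Let $S_\kappa$ denote the push-forward by the
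dilation $s\mapsto\kappa s$. If $\mu_t$ is a solution, then
$S_\kappa\mu_{\kappa^\alpha t}$ is a solution with the same mass.

The balance argument of Vigil and Ziff consists in taking $\phi\equiv1$. For the
kernels \eqref{eq:kernels} it gives, formally,
\begin{equation}\label{eq:zeroth}
m_0'(t)=\tfrac12\,m_\alpha(t)\bigl(1-m_1(t)\bigr),
\end{equation}
and so it points to the critical mass $1$ for every $\alpha$. Our main result
says that a sharp threshold exists, and that this value is correct only for
$\alpha=1$.

\begin{theorem}\label{thm:main}
Let $a$ and $b$ be given by \eqref{eq:kernels}.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item Up to the dilations $S_\kappa$, equation \eqref{eq:CF} has exactly one
nonzero stationary solution with finite first and second moments. Its mass
$m_*=m_*(\alpha)$ satisfies $m_*(1)=1$ and
\[
\max\Bigl\{\frac16,\frac{\alpha}{2-\alpha}\Bigr\}\le m_*(\alpha)<1
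\qquad\text{for }0<\alpha<1 .
\]
\item Every datum $c_0$ of mass $m\le m_*$ has a global mass-conserving solution.
If $m_2(0)<\infty$, there is only one such solution, and it is regular.
\item No datum $c_0$ of mass $m>m_*$ has a global mass-conserving solution. If
$m_2(0)<\infty$, there is a regular solution on a bounded interval $[0,T)$ whose
vague limit as $t\uparrow T$ has mass at most $m-m_*$.
\end{enumerate}
\end{theorem}

For example, $0.569<m_*(\frac12)\le\frac23$ (Remark~\ref{rem:half}). The balance
\eqref{eq:zeroth} misses the threshold because, for $\alpha<1$, the stationary
solution has $m_\alpha=\infty$.

Let $F(x,t)=\int(1-e^{-sx})\,c_t(\mathrm ds)$ be the Bernstein transform. We use
it in the form
\begin{equation}\label{eq:u}
u(x,t)=m_1(t)-\frac{F(x,t)}{x}=\int h(sx)\,\mu_t(\mathrm ds),
\qquad h(z)=1-\frac{1-e^{-z}}{z},
\end{equation}
and we call $u(\cdot,t)$ the \emph{transform} of $\mu_t$. The second result
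describes the dynamics in the whole subcritical range. A solution on $(0,\infty)$
is \emph{self-similar} if $\mu_t=S_{t^{-1/\alpha}}\nu$ for a fixed measure $\nu$.
In terms of densities this reads $c(s,t)=t^{2/\alpha}\Phi(t^{1/\alpha}s)$.

\begin{theorem}\label{thm:scaling}
A regular self-similar solution of mass $m>0$ exists if and only if $m<m_*$, and
its profile $\nu_m$ is then unique. Every global mass-conserving solution with
mass $m<m_*$ and $m_2(0)<\infty$ satisfies
\[
S_{t^{1/\alpha}}\mu_t\longrightarrow\nu_m\qquad\text{narrowly as }t\to\infty .
\]
If also $m_0(0)<\infty$, and $V$ is the transform of $\nu_m$, then there is
$\tau>0$ such that
\begin{equation}\label{eq:sandwich}
V\bigl(x(t+\tau)^{-1/\alpha}\bigr)\le u(x,t)\le V\bigl(xt^{-1/\alpha}\bigr)
\qquad\text{for all }x,t>0 .
\end{equation}
In particular, $\sup_{y>0}|u(t^{1/\alpha}y,t)/V(y)-1|\le\tau/(\alpha t)$.
\end{theorem}

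Exact homogeneity is not needed for the threshold. In the \emph{discrete}
equation the measures $c_t$ live on the positive integers, and
$\int_0^s\mathrm d\hat s$ in Definition~\ref{def:sol} becomes
$\sum_{\hat s=1}^{s-1}$.

\begin{theorem}\label{thm:discrete}
Consider either the discrete equation with the kernels \eqref{eq:kernels}, or
\eqref{eq:CF} with $a$ as in \eqref{eq:kernels} and
$b=(1+s+\hat s)^{\alpha-1}$. A datum of mass $m$ has a global mass-conserving
solution if and only if $m\le m_*(\alpha)$.
\end{theorem}

\subsection{The known results}
For $\alpha=1$, global mass-conserving solutions were constructed under moment
assumptions for $m<1/(4\log2)$ in \cite{L1}, for $m<\frac12$ in \cite{TV}, and
for $m\le1$ in \cite{Van}. They do not exist for $m>1$ \cite{BLL,TV}. The
stationary solutions are explicit \cite{DLP,MTV}, and for $m<1$ the mass drifts
to size zero \cite{TV}.

For $\alpha<1$ the closest results are those of Lauren\c{c}ot. They concern a
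wider class of balanced coefficients, which contains \eqref{eq:kernels} when
$\alpha\ge\frac12$. For $m<1/(4\log2)$ he proved well-posedness under moment
assumptions \cite{L1} and the existence of a self-similar solution \cite{L2}. The
optimal range of masses, the uniqueness of the profile and its attractivity were
left open there. Lauren\c{c}ot and van Roessel \cite{LvR} proved convergence to
self-similarity in another solvable model, with $a=s\hat s$ and infinitely many
fragments, in which gelation never occurs.

The discrete equation with $\alpha=1$ was analysed formally in \cite{BK}. Jang
and Tran \cite{JT} proved existence for $m<\frac12$, uniqueness for $m\le1$ and
non-existence for $m>1$. Together with their uniqueness result, the endpoint
$\alpha=1$ of Theorem~\ref{thm:discrete} proves Conjecture~1 of \cite{JT}.

The proofs of Theorems~\ref{thm:main}--\ref{thm:discrete} do not rely on these
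results. We do not treat other laws for the fragments, nor the large-time
behaviour at $m=m_*$.

\subsection{Standing conventions}
Measures are nonnegative, and integrals without limits are over $(0,\infty)$.
Narrow convergence is tested against bounded continuous functions, and vague
convergence against compactly supported ones. The trivial case $m=0$ is excluded.
The positive constants $C$ may change from line to line and may depend on
$\alpha$.

\subsection{Main idea}
The transform solves $u_t=N[u]$, where $N$ contains a derivative of order
$\alpha$. Fractional calculus and Laplace representations have been applied to
non-solvable kernels before, see \cite{CM,NTV}. The new point here is a sign. At
a point where two transforms touch, $N[u]-N[v]$ is the integral of $u-v$ against
an explicit kernel. Coagulation makes a negative contribution to this kernel.
Fragmentation outweighs it as long as $(xu)_x\le1$, and this is guaranteed when
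the mass is at most $1$. So the number $1$ in \eqref{eq:zeroth} does have a
meaning: up to that mass the flow preserves the order of transforms.

We then construct a stationary transform $U$ and show that its mass $m_*$ lies
strictly inside the order-preserving range when $\alpha<1$. The functions
$\rho U(\kappa x)$ are strict supersolutions for $\rho<1$ and strict subsolutions
for $\rho>1$. With suitable $\rho(t)$ and $\kappa(t)$, they bound the second
moment on one side of $m_*$ and force gelation on the other. Barriers made of
rescaled stationary solutions are familiar from the radial Keller--Segel equation
\cite{BKLN} and from the harmonic map flow \cite{CDY}. We work with measures
throughout, so we never need to prove that a solution of the transformed equation
is a Bernstein function.

\subsection{Organization}
Section~\ref{sec:transformed} derives the transformed equation and gives local
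existence. The comparison principle is proved in Section~\ref{sec:comparison},
the stationary solution is built in Section~\ref{sec:stationary}, and the
barriers are given in Section~\ref{sec:barriers}. Section~\ref{sec:proofs} proves
the three theorems. Section~\ref{sec:KS} is an aside on the link with the
Keller--Segel equation, about which a question is raised in \cite{Van}.

\section{The transformed equation}\label{sec:transformed}

\subsection{The equation for the mass distribution}
Call $g$ \emph{admissible} if $g(s)=\phi(s)/s$ with $\phi$ as in
Definition~\ref{def:sol}. By symmetry the weak formulation takes the mass-flow
form (compare \cite{DFT})
\begin{equation}\label{eq:flow}
\frac{\mathrm d}{\mathrm dt}\int g\dd\mu_t
=\iint\cC g\dd\mu_t\dd\mu_t+\int\cB g\dd\mu_t ,
\end{equation}
where
\[
\cC g(s,\hat s)=\tfrac12\bigl(s^\alpha+s\hat s^{\alpha-1}\bigr)
\bigl(g(s+\hat s)-g(s)\bigr),\qquad
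\cB g(s)=s^\alpha\int_0^1\bigl(g(\theta s)-g(s)\bigr)\theta\dd\theta .
\]
An admissible $g$ satisfies $|g(s)|\le C\min\{1,1/s\}$ and
$|g(s+\hat s)-g(s)|\le C\hat s/(s+\hat s)$. Therefore
\begin{equation}\label{eq:bounded}
|\cC g(s,\hat s)|\le C\min\{s,\hat s,1\}^\alpha,\qquad
|\cB g(s)|\le C\min\{s,1\}^\alpha ,
\end{equation}
with $C$ depending on $g$. A mass-conserving solution is vaguely continuous in
$t$ and has constant total mass, so it is narrowly continuous. By
\eqref{eq:bounded}, the identity \eqref{eq:flow} then holds for every $t$.

\subsection{The equation for the transform}
The function $h(z)=\int_0^1(1-e^{-\theta z})\dd\theta$ is concave, increases
from $0$ to $1$, and has $h'(0)=\frac12$. So the transform $u$ of a measure
$\mu=s\,c$ of total mass $m$ is smooth and concave, increases from $0$ to $m$,
and satisfies
\begin{equation}\label{eq:slope}
u(x)/x\uparrow m_2/2\qquad\text{as }x\downarrow0 .
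\end{equation}
It determines $\mu$. For a narrowly continuous family, the limits of $u(x,t)$ at
$x=0$ and $x=\infty$ are locally uniform in $t$, by Dini's theorem. Define
\begin{gather*}
q[u](x)=(xu)_x=\int(1-e^{-sx})\,\mu(\mathrm ds),\qquad
G[u](x)=\int(1-e^{-sx})s^{\alpha-1}\mu(\mathrm ds),\\
\Gb[u](x)=\frac1x\int_0^xG[u](y)\dd y=\int h(sx)s^{\alpha-1}\mu(\mathrm ds).
\end{gather*}
We drop $[u]$ when no confusion can arise. These functions are increasing and
concave, and
\begin{equation}\label{eq:basic}
u\le q\le m,\qquad
\Gb<G\le\min\bigl\{mx^{1-\alpha},(m+m_2)x\bigr\}.
\end{equation}

The test function $\phi(s)=1-e^{-sx}$ gives $F_t=-\frac12qG+\Gb-\frac12G$. Hence
the transform of a mass-conserving solution satisfies
\begin{equation}\label{eq:HJ}
u_t=N[u]:=\frac1x\Bigl(\frac{1+q}{2}\,G-\Gb\Bigr).
\end{equation}
For $\alpha=1$ we have $G=q$ and $\Gb=u$, and \eqref{eq:HJ} is the equation of
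\cite{TV,Van}. By \eqref{eq:basic},
\begin{equation}\label{eq:timelip}
|u_t|\le m(2+m)\,x^{-\alpha}.
\end{equation}

\subsection{Local existence}
For $n\ge2$ let $\pi_n$ be the nearest-point projection onto $I_n=[1/n,n]$. Put
$\cC_ng=\cC(g\circ\pi_n)$ on $I_n^2$ and $\cB_ng=\cB(g\circ\pi_n)$ on $I_n$. The
\emph{$n$-th truncated equation} is \eqref{eq:flow} with $\cC_n$ and $\cB_n$, for
measures on $I_n$ and $g\in C(I_n)$. It is a quadratic ordinary differential
equation in the space of measures, with bounded jump rates. It preserves
positivity and total mass, and so it is globally solvable. Truncation only
shortens the jumps. Thus, for admissible $g$, the functions $\cC_ng$ and $\cB_ng$
satisfy \eqref{eq:bounded} uniformly in $n$. They converge locally uniformly to
$\cC g$ and $\cB g$.

\begin{lemma}\label{lem:compact}
Let $(\mu^n_t)_{0\le t\le T}$ be mass-conserving solutions of \eqref{eq:flow}, or
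of the $n$-th truncated equation, with masses tending to $m$. Assume that
$\sup_n\int s\dd\mu_t^n$ is locally bounded on $(0,T]$ and that
$\sup_n\int e^{-sx}\dd\mu_0^n\to0$ as $x\to\infty$. Then a subsequence converges
narrowly, for each $t\in(0,T]$, to a regular solution on $(0,T]$ of mass $m$. If
$\mu^n_0\to\mu_0$ narrowly, the limit is a mass-conserving solution on $[0,T]$
with datum $\mu_0$.
\end{lemma}

\begin{proof}
For $g(s)=e^{-sx}$ we have $\cC g\le0$, and $\cB g\le x^{-\alpha}$ because
$e^{-z}\le z^{-\alpha}$. The same is true for $\cC_n$ and $\cB_n$. Hence
$\int e^{-sx}\dd\mu^n_t\le\int e^{-sx}\dd\mu^n_0+Ctx^{-\alpha}$. Together with
the moment bound, this makes $(\mu_t^n)_n$ tight in $(0,\infty)$ for each $t>0$.
For admissible $g$, the functions $t\mapsto\int g\dd\mu^n_t$ are equi-Lipschitz
by \eqref{eq:bounded}. A diagonal argument gives the subsequence. We pass to the
limit in the time-integrated form of \eqref{eq:flow}, using \eqref{eq:bounded},
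tightness and dominated convergence.
\end{proof}

\begin{lemma}\label{lem:local}
If $m_2(0)<\infty$, there is a regular solution on an interval $[0,T)$ such that
either $T=\infty$ or $\limsup_{t\uparrow T}m_2(t)=\infty$.
\end{lemma}

\begin{proof}
Solve the truncated equations, starting from the push-forward of $\mu_0$ by
$\pi_n$. The choice $g(s)=s$ gives
\[
\frac{\mathrm d}{\mathrm dt}\int s\dd\mu^n_t
\le\int s^\alpha\dd\mu^n_t\int s\dd\mu^n_t
\le m^{1-\alpha}\Bigl(\int s\dd\mu^n_t\Bigr)^{1+\alpha}.
\]
Lemma~\ref{lem:compact} yields a regular solution for a time that depends only on
$m$ and on an upper bound for $m_2(0)$. Now iterate.
\end{proof}

The next bound shows that the whole mass cannot escape in finite time. It is what
lets us include the endpoint $m=m_*$.

\begin{lemma}\label{lem:retain}
Let $P(t)=\int e^{-s}\dd\mu_t$ for a mass-conserving solution on $[0,T)$. Then
\[
u(1,t)\le m-P(t),\qquad
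1+\log\frac m{P(t)}\le e^{mt}\Bigl(1+\log\frac m{P(0)}\Bigr).
\]
\end{lemma}

\begin{proof}
The first inequality is $u\le q$. For $g(s)=e^{-s}$ we have $\cB g\ge0$. Since
$\hat s^{\alpha-1}(1-e^{-\hat s})\le1$, we also have $\cC g\ge-(1+s)e^{-s}$.
Jensen's inequality for $\xi\mapsto-\xi\log\xi$ gives
$\int se^{-s}\dd\mu_t\le P\log(m/P)$. So $P'\ge-mP(1+\log(m/P))$, and the claim
follows.
\end{proof}

\section{The comparison principle}\label{sec:comparison}

\subsection{A positive kernel}
Let $0<\alpha<1$ and $d_\alpha=\alpha/\Gamma(1-\alpha)$. For $0\le r\le1$ and
$x,y>0$ with $y\ne x$, set
\[
K_r(x,y)=d_\alpha\frac yx\left[\frac{1+r}2(y-x)_+^{-1-\alpha}
+\frac{1-r}2y^{-1-\alpha}-\frac{(y-x)_+^{-\alpha}-y^{-\alpha}}{\alpha x}\right].
\]
The powers of $(y-x)_+$ are understood to be zero for $y<x$.

\begin{lemma}\label{lem:kernel}
Let $0<\alpha<1$. Then $K_r>0$ for $0\le r\le1$, and
\begin{equation}\label{eq:far}
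K_r(x,y)\le C\bigl(ry^{-1-\alpha}+xy^{-2-\alpha}\bigr)\qquad\text{for }y\ge2x .
\end{equation}
Let $u,v$ be transforms of finite measures and let $w=u-v$. Suppose that
$w'(x)=0$ and $r:=q[v](x)\le1$. Then
\begin{equation}\label{eq:identity}
N[u](x)-N[v](x)=\frac{G[u](x)}{2x}\,w(x)
+\int K_r(x,y)\bigl(w(y)-w(x)\bigr)\dd y .
\end{equation}
If $q[u](x)\le1$, the same formula holds with $G[v]$ in place of $G[u]$ and with
$r=q[u](x)$.
\end{lemma}

\begin{proof}
\emph{Step 1. The sign.}
For $y<x$ the bracket in $K_r$ equals
$\frac{1-r}2y^{-1-\alpha}+y^{-\alpha}/(\alpha x)$, which is positive. For $y>x$,
with $f(\xi)=\xi^{-1-\alpha}$, it equals
\[
\frac r2\bigl(f(y-x)-f(y)\bigr)
+\Bigl(\frac{f(y-x)+f(y)}2-\frac1x\int_{y-x}^yf(\xi)\dd\xi\Bigr).
\]
The first term is nonnegative because $f$ decreases. The second is the error in
the trapezoidal rule, and it is positive because $f$ is strictly convex. For
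$y\ge2x$ the two terms are at most $Crxy^{-2-\alpha}$ and $Cx^2y^{-3-\alpha}$.
This gives \eqref{eq:far}.

\emph{Step 2. A formula for $G$.}
For a Lipschitz function $D$ on $[0,\infty)$ with $D(0)=0$, put
\[
\cD D(\xi)=d_\alpha\int\bigl(D(\xi+y)-D(\xi)-D(y)\bigr)y^{-1-\alpha}\dd y .
\]
The bracket is bounded by $2\operatorname{Lip}(D)\min\{\xi,y\}$, and $\cD$
annihilates linear functions. For
$M(\xi)=\xi u(\xi)=\int(s\xi-1+e^{-s\xi})\,c(\mathrm ds)$ we have
\[
M(\xi+y)-M(\xi)-M(y)=\int(1-e^{-s\xi})(1-e^{-sy})\,c(\mathrm ds).
\]
Since $s^\alpha=d_\alpha\int(1-e^{-sy})y^{-1-\alpha}\dd y$, it follows that
$G[u]=\cD M$. Consequently
\[
G[u]-G[v]=\cD D,\qquad D(y):=y\bigl(w(y)-w(x)\bigr).
\]
This $D$ is Lipschitz, and $D(0)=D(x)=0$.

\emph{Step 3. The linear identity.}
We claim that every Lipschitz $D$ with $D(0)=D(x)=0$ satisfies
\begin{equation}\label{eq:linear}
\frac{1+r}2\,\cD D(x)-\frac1x\int_0^x\cD D(\xi)\dd\xi
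=x\int K_r(x,y)\frac{D(y)}y\dd y .
\end{equation}
Multiplying $D$ by a cutoff $\zeta(y/R)$ keeps its Lipschitz constant bounded as
$R\to\infty$. By dominated convergence and \eqref{eq:far}, we may therefore
assume that $D$ has compact support. Put
\[
J=d_\alpha\int D(y)y^{-1-\alpha}\dd y,\qquad
H(\xi)=\frac{d_\alpha}\alpha\int D(\xi+y)y^{-\alpha}\dd y .
\]
An integration by parts gives
$H'(\xi)=d_\alpha\int(D(\xi+y)-D(\xi))y^{-1-\alpha}\dd y$, so $\cD D=H'-J$. The
left side of \eqref{eq:linear} is thus
\[
\frac{1+r}2H'(x)+\frac{1-r}2J-\frac{H(x)-H(0)}x .
\]
As $D(x)=0$, we have $H'(x)=d_\alpha\int D(y)(y-x)_+^{-1-\alpha}\dd y$. The three
terms are then exactly those produced by the three terms of $K_r$.

\emph{Step 4. Conclusion.}
At $x$ we have $q[u]-q[v]=w+xw'=w$. Hence
\[
(1+q[u])G[u]-(1+q[v])G[v]=w\,G[u]+(1+q[v])\bigl(G[u]-G[v]\bigr),
\]
and \eqref{eq:identity} follows from \eqref{eq:linear}. Exchanging $u$ and $v$
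gives the last assertion.
\end{proof}

\begin{corollary}\label{cor:touch}
Let $0<\alpha\le1$, let $u,v$ be transforms of finite measures, and let $m$ be
the mass belonging to $u$. Let $w=u-v$ and $2x\le R\le\infty$. Suppose that
$0\le w(x)\le1$ and that $w\le w(x)$ on $(0,R)$. If $\alpha<1$, suppose also that
$q[u](x)\le1$. Then, at $x$,
\[
N[u]-N[v]\le\frac{\min\{G[u],G[v]\}}x\,w
+C_0\,mR^{-\alpha}\Bigl(q[u]+\frac xR\Bigr),
\]
where $C_0$ depends only on $\alpha$.
\end{corollary}

\begin{proof}
We have $w'(x)=0$, so $q[v]=q[u]-w\le q[u]$ at $x$. If $\alpha<1$, both versions
of \eqref{eq:identity} apply. The integral over $(0,R)$ is nonpositive. On
$(R,\infty)$ we use $w(y)-w(x)\le m$ and \eqref{eq:far}. If $\alpha=1$, then
$G=q$ and $N[u]-N[v]=(2q[v]+w-1)w/(2x)\le q[v]\,w/x$.
\end{proof}

\subsection{Order preservation}

\begin{proposition}\label{prop:comparison}
Let $u,v$ be continuous on $(0,\infty)\times[0,T]$. For $t>0$, suppose that they
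are transforms of finite measures, are differentiable in $t$, and satisfy
$u_t\le N[u]$ and $v_t\ge N[v]$. Assume that
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.4em]
\item $\min\{G[u],G[v]\}\le Lx$ for some constant $L$,
\item $q[u]\le1$ if $\alpha<1$,
\item $u\le v$ at $t=0$, and $\sup_t(u-v)_+\to0$ as $x\to0$ and as $x\to\infty$.
\end{enumerate}
Then $u\le v$.
\end{proposition}

\begin{proof}
Suppose that $w=u-v$ is positive somewhere. For small $\eps\le e^{-(L+1)T}$,
condition (c) gives a first time $t>0$ at which $w(\cdot,t)$ reaches the value
$\eps e^{(L+1)t}$, at some $x\in(0,\infty)$. At that point $w_t\ge(L+1)w$.
Corollary~\ref{cor:touch} with $R=\infty$ gives $w_t\le Lw$, a contradiction.
\end{proof}

By \eqref{eq:basic}, condition (a) holds as soon as \emph{one} of the two
families has bounded first and second moments. Condition (b) concerns only the
subsolution, so the supersolution may have any mass.

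\section{The stationary solution}\label{sec:stationary}

\subsection{Existence}
Steady states of coagulation models are commonly found by a fixed point argument
at prescribed mass, as in \cite{EMR,L2}. Here the mass is one of the unknowns. We
therefore let the strength of coagulation depend on the second moment, and the
fixed point selects the mass.

\begin{proposition}\label{prop:exist}
There is a nonzero stationary solution with finite first and second moments.
\end{proposition}

\begin{proof}
\emph{Step 1. A fixed point.}
Let $\gamma(r)=\min\{2,(4-2r)_+\}$, which equals $2$ for $r\le1$ and $0$ for
$r\ge2$. For a probability measure $\nu$ on $I_n$, define $\Psi\nu$ by
\[
\int g\dd(\Psi\nu)=\int g\dd\nu+\tau\Bigl[\gamma\Bigl(\int s\dd\nu\Bigr)
\iint\cC_ng\dd\nu\dd\nu+\int\cB_ng\dd\nu\Bigr],\qquad g\in C(I_n).
\]
The jump rates are bounded. So, for small $\tau=\tau_n>0$, the map $\Psi$ sends
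the probability measures on $I_n$ to themselves, and it is narrowly continuous.
The Schauder--Tychonoff theorem gives a fixed point $\nu_n$. Write
$\langle g\rangle=\int g\dd\nu_n$ and $\gamma_n=\gamma(\langle s\rangle)$. Then
\begin{equation}\label{eq:fixed}
\gamma_n\iint\cC_ng\dd\nu_n\dd\nu_n+\int\cB_ng\dd\nu_n=0 .
\end{equation}

\emph{Step 2. Upper bounds.}
If $\gamma_n=0$, then $g(s)=s$ in \eqref{eq:fixed} forces $\nu_n=\delta_{1/n}$,
for which $\gamma_n=2$. Hence $\gamma_n>0$ and $\langle s\rangle<2$. For
$g(s)=s^2$ we have $\cB_ng\le-\frac14s^{2+\alpha}+\frac12s^\alpha$ and
\[
\iint\cC_ng\dd\nu_n\dd\nu_n\le\tfrac32\bigl(\langle s^{1+\alpha}\rangle
\langle s\rangle+\langle s^2\rangle\langle s^\alpha\rangle\bigr)
\le C\bigl(1+\langle s^2\rangle\bigr).
\]
Thus $\langle s^2\rangle^{1+\alpha/2}\le\langle s^{2+\alpha}\rangle
\le C(1+\langle s^2\rangle)$, and $\langle s^2\rangle$ is bounded uniformly in
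$n$.

\emph{Step 3. A lower bound.}
Let $n\ge8$ and $g(s)=1/s$. Then $\cB_ng\le\frac12s^{\alpha-1}$ and $\cC_ng\le0$.
For $s,\hat s\le n/2$, the symmetric part of $\cC_ng$ is
$-\frac14(s^{\alpha-1}+\hat s^{\alpha-1})$. Put
$A_n=\int_{\{s\le n/2\}}s^{\alpha-1}\dd\nu_n$. Markov's inequality gives
$\nu_n(s>n/2)\le4/n$ and $\nu_n(s\le4)\ge\frac12$, so that $A_n\ge\frac18$. By
\eqref{eq:fixed},
\[
\gamma_n(1-4/n)A_n\le A_n+4/n .
\]
So $\gamma_n<2$ for large $n$, which means $\langle s\rangle>1$.

\emph{Step 4. The limit.}
Along a subsequence, $\gamma_n\to\gamma_\infty$ and $\nu_n\to\nu$ narrowly on
$[0,\infty)$. By Steps 2 and 3, $1\le\int s\dd\nu\le2$. Hence the restriction
$\nu'$ of $\nu$ to $(0,\infty)$ is nonzero. By \eqref{eq:bounded}, small sizes
contribute uniformly little to \eqref{eq:fixed}. For every admissible $g$ we
obtain
\[
\gamma_\infty\iint\cC g\dd\nu'\dd\nu'+\int\cB g\dd\nu'=0 .
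\]
Since $\cB g>0$ for $g(s)=e^{-s}$, we have $\gamma_\infty>0$. The measure
$\gamma_\infty\nu'$ is the required stationary solution of \eqref{eq:flow}.
\end{proof}

\subsection{Mass and tail}
From now on $\mu_*=s\,c_*$ is any solution as in Proposition~\ref{prop:exist}.
We write $m_*$ for its mass, $U$ for its transform, and $Q=q[U]$. In this
subsection $G$, $\Gb$ and the moments refer to $\mu_*$. The equation $N[U]=0$
reads
\begin{equation}\label{eq:stat}
(1+Q)G=2\Gb .
\end{equation}

\begin{lemma}\label{lem:tail}
If $\alpha=1$, then $m_*=1$. If $\alpha<1$, then $\alpha/(2-\alpha)<m_*<1$. In
both cases there are $A>0$ and $\delta=\delta(\alpha,m_*)>0$ such that
\begin{equation}\label{eq:tail}
m_*-U(x)\sim Ax^{-\delta}\qquad\text{as }x\to\infty .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1. The growth exponent of $G$.}
Since $\Gb<G$, equation \eqref{eq:stat} gives $Q<1$, so $m_*\le1$. Since
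$G=(x\Gb)'$, it also gives
\begin{equation}\label{eq:logder}
\frac{x\Gb'}{\Gb}=\frac{1-Q}{1+Q}\ \downarrow\ p:=\frac{1-m_*}{1+m_*}
\qquad\text{as }x\uparrow\infty .
\end{equation}
In particular $\Gb(x)\ge\Gb(1)x^p$ for $x\ge1$.

If $\alpha=1$, then $\Gb=U$ is bounded, so $p=0$ and $m_*=1$. As in
\cite{DLP,MTV}, the relations $2U=Q(1+Q)$ and $(xU)'=Q$ give
$x(1+2Q)Q'=Q(1-Q)$. Hence
\begin{equation}\label{eq:explicit}
Q/(1-Q)^3=\kappa x\qquad\text{for some }\kappa>0,
\end{equation}
and \eqref{eq:tail} holds with $\delta=\frac13$.

Let $\alpha<1$ from now on. By dominated convergence, $G(x)=o(x^{1-\alpha})$ as
$x\to\infty$. Therefore $p<1-\alpha$, that is, $m_*>\alpha/(2-\alpha)$.

\emph{Step 2. Asymptotics of $G$.}
From $\Gamma(\alpha)s^{-\alpha}=\int e^{-sy}y^{\alpha-1}\dd y$ we get
\begin{equation}\label{eq:inverse}
m_*-U(x)=\frac{x^{\alpha-1}}{\Gamma(\alpha)}
\int\bigl(G(x(1+\xi))-G(x\xi)\bigr)\xi^{\alpha-1}\dd\xi .
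\end{equation}
By concavity the bracket is at most $G(x(1+\xi))/(1+\xi)$. Fix
$p'\in(p,1-\alpha)$. By \eqref{eq:logder}, $G\le2\Gb\le Cx^{p'}$ on $[1,\infty)$.
So \eqref{eq:inverse} gives $m_*-Q\le m_*-U\le Cx^{p'+\alpha-1}$ there. It
follows that $x\Gb'/\Gb-p$ is integrable against $\mathrm dx/x$ at infinity.
With \eqref{eq:stat}, we conclude that $G(x)\sim A'x^p$ for some $A'>0$.

\emph{Step 3. We show $p>0$.}
Suppose that $p=0$. Then $m_*=1$, and $m_\alpha=G(\infty)<\infty$ by Step 2. By
\eqref{eq:stat},
\[
2x\Gb'=(1-Q)G\le m_\alpha\int e^{-sx}\mu_*(\mathrm ds).
\]
Integrate against $\mathrm dx/x$ over $(R,\infty)$. With
$E(z)=\int_z^\infty e^{-\xi}\xi^{-1}\dd\xi$, this gives
\[
2\int\bigl(1-h(sR)\bigr)s^{\alpha-1}\mu_*(\mathrm ds)
\le m_\alpha\int E(sR)\,\mu_*(\mathrm ds).
\]
The function $E$ is logarithmic at $0$ and exponentially small at infinity, while
$1-h(z)$ is comparable to $1/(1+z)$. As $\alpha<1$, we have
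$E(z)\le Cz^{\alpha-1}(1-h(z))$. So the right side is at most $CR^{\alpha-1}$
times the left side, which is finite and positive. This is impossible for large
$R$. Hence $p>0$, that is, $m_*<1$.

Finally, dominated convergence in \eqref{eq:inverse} gives \eqref{eq:tail} with
$\delta=1-\alpha-p$ and
$A=\frac{A'}{\Gamma(\alpha)}\int((1+\xi)^p-\xi^p)\xi^{\alpha-1}\dd\xi>0$.
\end{proof}

\begin{lemma}\label{lem:moments}
The moments of $c_*$ satisfy $m_{2+\alpha}=6\,m_2\,m_{1+\alpha}<\infty$.
Moreover, $m_*\ge\frac16$.
\end{lemma}

\begin{proof}
Let $\chi(z)=2h(z)-1+e^{-z}$. Then $\chi\ge0$ by the concavity of $1-e^{-z}$.
(This is the half-slope inequality of \cite{Van}.) Also $\chi(z)\le Cz^2$, and
$\chi(z)\sim z^2/6$ as $z\to0$. Equation \eqref{eq:stat} can be written as
\[
QG=2\Gb-G=\int\chi(sx)s^\alpha c_*(\mathrm ds).
\]
Divide by $x^2$ and let $x\to0$. Fatou's lemma gives $m_{2+\alpha}<\infty$, and
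dominated convergence then gives the identity. H\"older's inequality gives
$m_2m_{1+\alpha}\le m_*m_{2+\alpha}$, whence $m_*\ge\frac16$.
\end{proof}

\begin{remark}\label{rem:half}
Let $\alpha=\frac12$. Integrate $QG=2\Gb-G$ against $x^{-3/2}\dd x$, using
$\int(1-e^{-sx})x^{-3/2}\dd x=2\sqrt{\pi s}$. After symmetrization we find
\[
\iint\frac{\sigma}{1+\sigma}\dd\mu_*\dd\mu_*=\frac{m_*}3,\qquad
\sigma=\frac{\sqrt s+\sqrt{\hat s}}{\sqrt{s+\hat s}}\in[1,\sqrt2].
\]
Hence $(2+\sqrt2)/6\le m_*(\frac12)\le\frac23$.
\end{remark}

\section{Barriers on both sides of the threshold}\label{sec:barriers}

For $\rho,\kappa>0$, the transform of $\rho S_\kappa\mu_*$ is $v(x)=\rho U(y)$,
where $y=\kappa x$. We have $q[v]=\rho Q(y)$ and
$G[v]=\rho\kappa^{\alpha-1}G[U](y)$. By \eqref{eq:stat},
\begin{equation}\label{eq:defect}
N[v]=\tfrac12\rho(\rho-1)\kappa^\alpha Z(y),\qquad
Z(y):=\frac{Q(y)\,G[U](y)}{y}.
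\end{equation}
The functions $U$, $Q$ and $G[U]$ are increasing and concave, and
$yU'=Q-U\le m_*-U$. With \eqref{eq:tail}, this gives
\begin{equation}\label{eq:shape}
\begin{gathered}
C^{-1}\min\{y,1\}\le U\le Q\le Cy,\qquad yU'\le C\min\{y,y^{-\delta}\},\\
Z\ge C^{-1}\min\{y,y^{-1}\}.
\end{gathered}
\end{equation}
In this section $(\mu_t)$ is a narrowly continuous family of constant mass $m$
whose transform $u$ is differentiable in $t$.

\subsection{The upper barrier}
The second moment stays bounded as long as the mass carried by large clusters
stays below $m_*$.

\begin{proposition}\label{prop:upper}
Let $0<m'<m_*$, $m\le\bar m$, $R>0$ and $\Lambda\ge0$. Suppose that
$m_2(0)<\infty$ and that, for $0\le t<T$,
\[
u_t\le N[u]+\Lambda u,\qquad u(R,t)\le m'.
\]
Then
\[
m_2(t)\le C\bigl(t^{-1}+R^{-\alpha}+\Lambda\bigr)^{1/\alpha}
\qquad\text{for }0<t<T,
\]
where $C$ depends only on $\alpha$, $\mu_*$, $m'$ and $\bar m$.
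\end{proposition}

\begin{proof}
\emph{Step 1. The barrier.}
Fix $\rho\in(m'/m_*,1)$, and define $Y$ by $\rho U(Y)=m'$. Put
\[
v(x,t)=\rho U(\kappa(t)x),\qquad
\kappa(t)^\alpha=A_0\Bigl(\frac1{t+\tau}+R^{-\alpha}+\Lambda\Bigr),
\]
where $A_0\ge\max\{1,(2Y)^\alpha\}$ will be chosen independently of $\tau>0$. By
concavity, $v(x,0)\ge m'\min\{1,\kappa(0)x/Y\}$. On $(0,R]$ we have
$u(x,0)\le\min\{m',m_2(0)x/2\}$. So $u(\cdot,0)\le v(\cdot,0)$ on $(0,R]$ for all
small $\tau$.

\emph{Step 2. A first contact.}
Fix $T'<T$. Since $\kappa\le\kappa(0)$, there is $L$ with $G[v]\le Lx$. Let
$L'=L+C_0\bar mR^{-\alpha}+\Lambda+1$. Suppose that $w=u-v$ is positive somewhere
in $(0,R]\times[0,T']$. For small $\eps\le(1-\rho)e^{-L'T'}$ there is a first
time $t>0$ at which $w(\cdot,t)$ reaches $\eps e^{L't}$, at some $x\in(0,R]$. At
that point $w_t\ge L'w$.

Since $v(x,t)<u(x,t)\le m'$, we have $y=\kappa x<Y$. Since
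$\kappa R\ge\max\{1,2Y\}$, we get $2x\le R$ and $x/R\le y$. In particular
$w_x=0$ at the contact point, and $q[u]=\rho Q(y)+w\le1$ there.

\emph{Step 3. The contradiction.}
Corollary~\ref{cor:touch} gives
\[
w_t\le N[v]-v_t+Lw+C_0\bar mR^{-\alpha}\bigl(\rho Q(y)+w+y\bigr)+\Lambda(v+w).
\]
By \eqref{eq:defect} and \eqref{eq:shape}, $N[v]\le-C^{-1}\kappa^\alpha y$ for
$y\le Y$. Also $-v_t=\rho|\dot\kappa/\kappa|\,yU'\le Cy/(t+\tau)$ and
$v\le Q(y)\le Cy$. Therefore
\[
w_t\le(L'-1)w+\bigl(C-C^{-1}A_0\bigr)
\Bigl(\frac1{t+\tau}+R^{-\alpha}+\Lambda\Bigr)y ,
\]
where $C$ depends only on $\alpha$, $\mu_*$, $m'$ and $\bar m$. For $A_0\ge C^2$
this contradicts $w_t\ge L'w$.

Thus $u\le v$ on $(0,R]\times[0,T)$. Dividing by $x$ and using \eqref{eq:slope},
we obtain $m_2(t)\le C\kappa(t)$, which is the claim.
\end{proof}

\subsection{The lower barrier}
With $\rho>1$ fixed, the gain \eqref{eq:defect} decays too fast in $y$ to let
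$\kappa$ grow. We compensate by decreasing $\rho$. The loss in $\rho$ stays small
even though $\kappa$ reaches infinity in finite time.

\begin{proposition}\label{prop:lower}
If $u_t\ge N[u]$ for all $x,t>0$, then $m\le m_*$.
\end{proposition}

\begin{proof}
\emph{Step 1. An interpolation inequality.}
There is $C_1$ such that
\begin{equation}\label{eq:interp}
yU'(y)\le C_1\bigl(\eta^{-1}Z(y)+\eta^\delta U(y)\bigr)
\qquad\text{for all }y>0,\ 0<\eta\le1 .
\end{equation}
Indeed, by \eqref{eq:shape} the left side is at most $CZ$ for $y\le1$, at most
$CyZ\le C\eta^{-1}Z$ for $1\le y\le1/\eta$, and at most $C\eta^\delta U$ for
$y\ge1/\eta$.

\emph{Step 2. The barrier.}
Suppose that $m>m_*$. Choose $\eps>0$ with $(1+2\eps)m_*<m$. If $\alpha<1$, we
also require $(1+2\eps)m_*\le1$, which is possible by Lemma~\ref{lem:tail}. The
function $u(\cdot,0)$ is concave and increases to $m$, and $U\le\min\{Cy,m_*\}$.
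So there is a small $\kappa_0>0$ with
\[
(1+2\eps)U(\kappa_0x)\le u(x,0)\qquad\text{for all }x>0 .
\]
For $0\le t<T$ set
\[
\kappa(t)=\kappa_0\Bigl(1-\frac tT\Bigr)^{-2/\alpha},\qquad
\eta(t)=\frac{4C_1}{\alpha\eps\kappa(t)^\alpha(T-t)}
=\eta_0\Bigl(1-\frac tT\Bigr),\qquad
\eta_0=\frac{4C_1}{\alpha\eps\kappa_0^\alpha T}.
\]
Define $\rho$ by
\[
\frac{\dot\rho}\rho=-\frac{2C_1\eta^\delta}{\alpha(T-t)},\qquad\rho(0)=1+2\eps .
\]
Then $\log(\rho(0)/\rho(t))\le2C_1\eta_0^\delta/(\alpha\delta)$. We fix $T$ so
large that $\eta_0\le1$ and $\rho\ge1+\eps$ on $[0,T)$.

Let $v=\rho(t)U(\kappa(t)x)$. By \eqref{eq:interp} and \eqref{eq:defect},
\[
v_t=\dot\rho\,U+\frac{2\rho}{\alpha(T-t)}\,yU'
\le\frac{2C_1\rho}{\alpha(T-t)\eta}\,Z
=\tfrac12\eps\rho\kappa^\alpha Z\le N[v].
\]

\emph{Step 3. Comparison.}
Apply Proposition~\ref{prop:comparison} on $[0,T']$, $T'<T$, with $v$ as the
subsolution. Conditions (a) and (b) hold for $v$, and (c) holds because
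$v\le\min\{Cx,(1+2\eps)m_*\}$ on this interval. We get
$u(x,t)\ge(1+\eps)U(\kappa(t)x)$ for $t<T$. Letting $t\uparrow T$ gives
$u(x,T)\ge(1+\eps)m_*$ for every $x>0$. This contradicts $u(0+,T)=0$.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}
\emph{Part \textup{(i)}.}
Existence and the bounds on $m_*$ are in Section~\ref{sec:stationary}. For
$\alpha=1$, uniqueness follows from \eqref{eq:explicit}. Let $\alpha<1$, and let
$U_1,U_2$ be the transforms of two stationary solutions as in the statement.
Proposition~\ref{prop:lower} applies with either of them in the role of $\mu_*$,
so their masses are equal.

The function $\ell(x)=U_2^{-1}(U_1(x))/x$ extends to a positive continuous
function on $[0,\infty]$, by \eqref{eq:slope} and \eqref{eq:tail}. At least one
of its two extreme values is attained at a point $x_0<\infty$. After dilating
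$U_2$ we may assume that $\ell(x_0)=1$. Then $U_1$ and $U_2$ are ordered, say
$U_1\le U_2$.

If $x_0>0$, the two functions touch at $x_0$. Then \eqref{eq:identity} gives
$\int K_r(x_0,y)(U_1-U_2)(y)\dd y=0$ with $r=q[U_2](x_0)<1$. As $K_r>0$, we get
$U_1=U_2$.

If $x_0=0$, the two solutions have the same second moment $m_2$. By Fubini's
theorem, the transform and the moments of each of them satisfy
\[
\int U(x)x^{-1-\alpha}\dd x=C'm_{1+\alpha},\qquad
\int\Bigl(\frac{m_2x}2-U(x)\Bigr)x^{-2-\alpha}\dd x=C''m_{2+\alpha},
\]
where $C'=\int h(z)z^{-1-\alpha}\dd z$ and
$C''=\int(\frac z2-h(z))z^{-2-\alpha}\dd z$ are finite and positive. If
$U_1\ne U_2$, the first solution has the strictly smaller $m_{1+\alpha}$ and the
strictly larger $m_{2+\alpha}$. This contradicts Lemma~\ref{lem:moments}.

\emph{Part \textup{(ii)}.}
Let $m\le m_*$, and assume first that $m_2(0)<\infty$. Take the solution of
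Lemma~\ref{lem:local}, and suppose that $T<\infty$. By Lemma~\ref{lem:retain},
$\sup_{t<T}u(1,t)<m_*$. Proposition~\ref{prop:upper} then bounds $m_2$ near $T$,
a contradiction. So the solution is global and regular. Since $m\le1$,
Proposition~\ref{prop:comparison} compares it in both directions with any other
mass-conserving solution with the same datum. This proves uniqueness.

For a general datum, let $\mu^n_t$ be the global solution starting from the
restriction of $\mu_0$ to $(0,n]$. Fix $T$. Lemma~\ref{lem:retain} gives
$u^n(1,t)\le m'<m_*$ on $[0,T+1]$, with $m'$ independent of large $n$. By
Proposition~\ref{prop:upper}, $\int s\dd\mu_t^n\le C(1+1/t)^{1/\alpha}$ on
$(0,T]$. Lemma~\ref{lem:compact} and a diagonal argument in $T$ give a global
mass-conserving solution with datum $\mu_0$.

\emph{Part \textup{(iii)}.}
Non-existence is Proposition~\ref{prop:lower}. If $m_2(0)<\infty$, the solution
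of Lemma~\ref{lem:local} therefore has $T<\infty$, and $m_2$ is unbounded near
$T$. By \eqref{eq:bounded} and \eqref{eq:timelip}, the vague limit $\mu_T$ and
the limits $u(R,T-)$ exist. Suppose that $u(R,T-)<m_*$ for some $R$. Then
Proposition~\ref{prop:upper}, started at a time close to $T$, bounds $m_2$ near
$T$, a contradiction. Hence, for every $R>0$,
\[
\int\bigl(1-h(sR)\bigr)\mu_T(\mathrm ds)\le m-u(R,T-)\le m-m_* .
\]
Letting $R\to0$ shows that $\mu_T$ has total mass at most $m-m_*$. \qed

\subsection{Proof of Theorem~\ref{thm:scaling}}
We follow the rescaling method used for nonlinear diffusion, as in \cite{KV}. The
role of the point source is played by a datum whose whole mass sits at infinite
size. For $0<m\le m_*$, let $\cS_m$ be the set of regular solutions on
$(0,\infty)$ of mass $m$ whose transform satisfies $v(x,0+)=m$ for all $x>0$.
Every regular self-similar solution of mass $m$ belongs to $\cS_m$.

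\emph{Step 1. Uniqueness.}
Let $v$ be the transform of an element of $\cS_m$. By \eqref{eq:timelip},
$0\le m-v\le Ctx^{-\alpha}$. So, with $v(\cdot,0)=m$,
Proposition~\ref{prop:comparison} shows that
\begin{equation}\label{eq:maximal}
u\le v\quad\text{for the transform $u$ of any global regular solution of mass
$m$.}
\end{equation}
If $\tilde v$ comes from another element of $\cS_m$, we may take
$u(x,t)=\tilde v(x,t+\tau)$ and let $\tau\to0$. This gives $\tilde v\le v$. By
symmetry, $\cS_m$ has at most one element.

If $m=m_*$, we may take $u=U(\kappa x)$ in \eqref{eq:maximal} and let
$\kappa\to\infty$. This gives $v\equiv m_*$, which is not a transform. So
$\cS_{m_*}$ is empty. For $m>m_*$, a time shift of a self-similar solution would
contradict Theorem~\ref{thm:main}(iii).

\emph{Step 2. Existence and convergence.}
Let $m<m_*$, and let $\mu_t$ be a global mass-conserving solution of mass $m$
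with $m_2(0)<\infty$. Proposition~\ref{prop:upper} with $m'=m$ and $R\to\infty$
gives $m_2(t)\le Ct^{-1/\alpha}$. The rescaled solutions
$\mu^\kappa_t=S_\kappa\mu_{\kappa^\alpha t}$, $\kappa\ge1$, satisfy the same
bound. They also satisfy $\int e^{-sx}\dd\mu_0^\kappa\le\int e^{-sx}\dd\mu_0$.

By Lemma~\ref{lem:compact}, every sequence $\kappa\to\infty$ has a subsequence
along which they converge to a regular solution on $(0,\infty)$ of mass $m$.
Their transforms obey $|u^\kappa(x,t)-u(\kappa x,0)|\le Ctx^{-\alpha}$, so the
limit lies in $\cS_m$. Thus $\cS_m$ has exactly one element, and the whole family
converges to it. Since $\cS_m$ is invariant under rescaling, this element is
self-similar. Let $\nu_m$ be its profile. Convergence at time $1$ says that
$S_\kappa\mu_{\kappa^\alpha}\to\nu_m$, as claimed.

\emph{Step 3. The rate.}
The upper bound in \eqref{eq:sandwich} is \eqref{eq:maximal}. Let
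$m_0(0)<\infty$. We claim that $V(x/L)\le u(x,0)$ for all $x>0$ if $L$ is large.
The function $y(m-V(y))$ is a Bernstein transform, so it increases. For $x\ge L$
this gives
\[
x\bigl(m-V(x/L)\bigr)\ge L\bigl(m-V(1)\bigr)\ge m_0(0)\ge x\bigl(m-u(x,0)\bigr).
\]
Choose $x_1$ with $u(x_1,0)\ge V(1)$. For $x_1\le x\le L$ the claim follows from
monotonicity. For $x\le x_1$, concavity gives
$u(x,0)\ge V(1)x/x_1\ge V'(0)x/L\ge V(x/L)$.

Proposition~\ref{prop:comparison} now yields the lower bound in
\eqref{eq:sandwich} with $\tau=L^\alpha$. The last assertion follows from
$V(\theta y)\ge\theta V(y)$ with
$\theta=(1+\tau/t)^{-1/\alpha}\ge1-\tau/(\alpha t)$. \qed

\subsection{Proof of Theorem~\ref{thm:discrete}}
Both equations have the form \eqref{eq:flow}, with $\cB$ replaced respectively by
\[
\widetilde\cB g(j)=j^{\alpha-2}\sum_{k=1}^{j-1}k\bigl(g(k)-g(j)\bigr)
\qquad\text{and}\qquad
\widetilde\cB g(s)=\Bigl(\frac s{1+s}\Bigr)^{1-\alpha}\cB g(s).
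\]
These operators satisfy \eqref{eq:bounded}, and $\widetilde\cB g\le0$ for
increasing $g$. In the second case $\widetilde\cB g\le\cB g$ for decreasing $g$.
In the discrete case we truncate to $\{1,\dots,n\}$, and tightness at $s=0$ is
automatic. So Lemmas~\ref{lem:compact}--\ref{lem:retain} hold with the same
proofs.

We claim that the transform of a mass-conserving solution satisfies
\begin{equation}\label{eq:perturbed}
N[u]\le u_t\le N[u]+\Lambda u
\end{equation}
for an absolute constant $\Lambda$. In the discrete case, with
$\phi(s)=1-e^{-sx}$,
\[
\sum_{k=1}^{j-1}\phi(k)=j-\frac{\phi(j)}{1-e^{-x}},\qquad
\int_0^j\phi(s)\dd s=j-\frac{\phi(j)}x .
\]
Subtracting the two fragmentation terms, we find
\[
u_t-N[u]=\frac{\omega(x)}x\sum_{j\ge1}j^{\alpha-1}(1-e^{-jx})\,c_t(\{j\}),
\qquad\omega(x)=\frac12\coth\frac x2-\frac1x .
\]
Both $\omega$ and $h$ are positive and comparable to $\min\{x,1\}$. The right
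side therefore lies between $0$ and $m\,\omega(x)\le\Lambda m\,h(x)$. Moreover
$m\,h(x)\le u$, since all sizes are at least $1$.

In the second case $0\le s^\alpha\bigl(1-(s/(1+s))^{1-\alpha}\bigr)\le1$. For
$g(s)=h(sx)$ this gives $0\le\widetilde\cB g-\cB g\le g/2$, and
\eqref{eq:perturbed} follows again.

By the left inequality in \eqref{eq:perturbed}, Proposition~\ref{prop:lower}
excludes global mass-conserving solutions for $m>m_*$. By the right inequality,
Proposition~\ref{prop:upper} applies. The existence argument in the proof of
Theorem~\ref{thm:main}(ii) used only that proposition and
Lemmas~\ref{lem:compact}--\ref{lem:retain}, so it gives a global mass-conserving
solution for every $m\le m_*$. \qed

\section{The Keller--Segel equation as a limiting case}\label{sec:KS}

Nothing above depends on this section, which records an identity and claims no
convergence of solutions. Van \cite{Van} observed that his invariant also appears
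in the radial Keller--Segel equation, and asked whether the two models are more
deeply related. They are in fact members of one family.

Let $\alpha=1$, and replace $\cB$ in \eqref{eq:flow} by the power-law
fragmentation operator
\[
\cB^{(k)}g(s)=k^2s\int_0^1\bigl(g(\theta s)-g(s)\bigr)\theta^k\dd\theta .
\]
The case $k=1$ is the model of \cite{TV,Van}. For bounded $g\in C^1$ we have
$\cB^{(k)}g(s)\to-s^2g'(s)$ as $k\to\infty$. With this limiting operator, the
choice $g(s)=1-e^{-sx}$ in \eqref{eq:flow} gives
\[
q_t=xq_{xx}+qq_x .
\]
Hence $\mathcal M(x,t)=4\pi q(x,4t)$ solves
\[
\mathcal M_t=4x\mathcal M_{xx}+\frac1\pi\mathcal M\mathcal M_x .
\]
This is the equation for the mass of a radial Keller--Segel solution in the disc
of radius $\sqrt x$ \cite{BKLN}. The zeroth-moment balance for $\cB^{(k)}$ selects
the mass $2k/(k+1)$. It equals $1$ for $k=1$, and its limit $2$ corresponds to
$\mathcal M(\infty,t)=8\pi$.

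\end{document}
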